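\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\gm}{\mathfrak m}
\newcommand{\Kbar}{\bar K}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wi}{\operatorname{wideg}}
\newcommand{\red}[1]{\widetilde{#1}}
\newcommand{\series}[2]{#1[\![#2]\!]}
\newcommand{\laurent}[2]{#1(\!(#2)\!)}

\begin{document}

\title[Ramification Filtrations and Commuting Series]
{Short Proofs of Two Theorems on Ramification Filtrations and Commuting Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

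\begin{abstract}
Hsia and Li characterized the subgroups $G\simeq\ZZ_p^d$ of $\Aut_{\FF_q}(\laurent{\FF_q}{x})$ that come from extensions of $p$-adic fields. They deduced that certain $p$-adic power series with large stabilizer are endomorphisms of Lubin-Tate groups. We give short, independent proofs of both theorems. The first is read off from the unit filtration. For the second, we express each coefficient of the expected group law as the constant term of a divided difference of commuting series, and check that this divided difference has no poles. This argument needs only Weierstrass preparation and division, and it works for every ramification index.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns commutative groups of power series under composition, with coefficients in a finite field or in a ring of $p$-adic integers. Its aim is to simplify the proofs of the two main results of Hsia and Li~\cite{HL}.

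Let $q$ be a power of the prime $p$, and let $G\simeq\ZZ_p^d$, $d\ge1$, be a closed subgroup of $\Aut_{\FF_q}(\laurent{\FF_q}{x})$. By Wintenberger~\cite{win80}, the field of norms functor produces the pair $(\laurent{\FF_q}{x},G)$ from an abelian extension $L/K$ of local fields. For $d=1$, he showed in~\cite{win04} how to read the characteristic of $K$ from the numbers $i_n(\sigma)=\ord_x(\sigma^{p^n}(x)-x)-1$. The first result \cite[Theorems~2.2 and~2.4]{HL} does this for all $d$.

\begin{TheoremA}
The field $K$ has characteristic $0$ if and only if there is an integer $\kappa\ge0$ such that
\begin{equation}\label{eq:ratio}
\frac{i_{n+2}(\sigma)-i_{n+1}(\sigma)}{i_{n+1}(\sigma)-i_n(\sigma)}=p^d
\quad\text{for all $n\ge\kappa$ and all $\sigma\in G$, $\sigma\ne1$.}
\end{equation}
\end{TheoremA}

The proof in~\cite{HL} rests on Sen's theorem on $p$-adic Lie extensions~\cite{sen72} and on a criterion of Wintenberger for characteristic $0$, which is verified by two-sided estimates in bases adapted to the filtration. We replace both results by the behavior of $p$-th powers of units, and we need only a one-sided estimate.

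Now let $K$ be a finite extension of $\QQ_p$, with ring of integers $\Ocal_K$, normalized valuation $v_K$ and residue field $\FF_q$. Lubin~\cite{Lub} suggested that a formal group should lie behind a noninvertible series that commutes with an invertible series of infinite order. The second result confirms this when the invertible series are as numerous as possible. We write $\wi$ for the Weierstrass degree.

\begin{TheoremB}
Let $g\in x\series{\Ocal_K}{x}$ satisfy $v_K(g'(0))=s$ and $\wi(g)=q^s$ for an integer $s\ge1$. Suppose that every unit of $\Ocal_K$ is the linear coefficient of a series in $x\series{\Ocal_K}{x}$ that commutes with $g$. Suppose also that either
\begin{enumerate}
\item $s=1$, or
\item the iterates of $g$ have only simple roots.
\end{enumerate}
Then $g$ is an endomorphism of a Lubin-Tate formal group over $\Ocal_K$.
\end{TheoremB}

This is \cite[Theorem~3.2]{HL}, except that in case~(2) we do not require $K/\QQ_p$ to be unramified. (The condition on $\wi(g)$ is phrased there as saying that $g$ has height $[K:\QQ_p]$.)

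Sarkis~\cite{sarkis} proved case~(1) for $K=\QQ_p$. The proof of Hsia and Li uses Theorem~A, the field of norms, class field theory and a lifting theory for commuting pairs. Arguments based on $p$-adic Hodge theory were given by Specter~\cite{specter} for $K=\QQ_p$, by Berger~\cite{Ber17} for full commuting families when $K/\QQ_p$ is Galois, and recently by Debaisieux~\cite{Deb} for pairs of height one over any $K$.

The simplest earlier argument we know, and the closest to ours, is Berger's~\cite{Ber19}. It constructs a formal group when the ramification index of $K$ is at most $p-1$. (Berger also reports an unpublished result of Specter that removes this bound when $s=1$.) Berger starts from the formal group law $F$ over $K$ defined by Lubin's logarithm. He proves that $F$ is integral by Weierstrass division, using the integrality of the series $F(x,g^{\circ n}(x))$. His proof needs Lubin's main theorem on the reduction of $g$, the convergence of the logarithm, a bound of Li~\cite{Li96} on the denominators of $F$, and an induction with norm estimates on closed discs. These estimates cause the restriction on the ramification index.

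We keep Berger's idea of testing $F$ on series that commute with $g$. What we add is to use the three-variable law $Y+_FZ-_FX$ and to take its divided differences along a grid of invertible series. This gives a finite formula for each coefficient of $F$, and none of the four ingredients just listed is needed. Nor do we use Theorem~A or any Galois theory.

The paper is arranged as follows. Section~\ref{sec:prelim} collects the standard facts we use. Theorem~A is proved in Section~\ref{sec:char0}, one implication at a time. Theorem~B is proved in Section~\ref{sec:commuting}. Its main step is in \S\ref{subsec:integrality}, and \S\ref{subsec:final} discusses the conjecture that ends~\cite{HL}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ramification groups and units}\label{subsec:ram}

Let $G$ and $L/K$ be as in Theorem~A. Put $i(\sigma)=\ord_x(\sigma(x)-x)-1$ and $G[t]=\{\sigma\in G\mid i(\sigma)\ge t\}$ for $t\ge0$. These are open subgroups of $G$ with trivial intersection. The field of norms identifies $G$ with $\Gal(L/K)$, compatibly with the ramification filtrations \cite[\S3.3]{win83}. So if $G(t)$ denotes the upper filtration of $\Gal(L/K)$, the functions
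\[
\phi(t)=\int_0^t\frac{dy}{(G:G[y])},\qquad \psi(t)=\int_0^t(G:G(y))\,dy
\]
are mutually inverse increasing bijections of $[0,\infty)$, and $G[t]=G(\phi(t))$.

Since $G$ acts trivially on the residue field $\FF_q$ of $L$, the extension $L/K$ is totally ramified. Let $U^{(n)}$ be the $n$-th group of principal units of $K$. By local class field theory, the reciprocity map sends $U^{(\lceil t\rceil)}$ onto $G(t)$ for $t>0$ \cite[Chapter~XV, \S2]{serre}. We have $G(1)=G$ because $G$ is a pro-$p$ group.

In characteristic $0$, with $e=v_K(p)$, one has $(U^{(n)})^p=U^{(n+e)}$ for $n>e/(p-1)$. In characteristic $p$, one has $(1+z)^{p^n}=1+z^{p^n}$. Therefore
\begin{align}
G(t)^p&=G(t+e)\quad\text{for $t\ge e+1$}, &&\text{if $\operatorname{char}K=0$};\label{eq:zero}\\
G^{p^n}&\subseteq G(p^n)\quad\text{for $n\ge0$}, &&\text{if $\operatorname{char}K=p$}.\label{eq:p}
\end{align}

\subsection{Roots of power series}\label{subsec:roots}

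Let $K$ be a finite extension of $\QQ_p$ with uniformizer $\pi$, and let $\gm$ be the open unit disc of $\Kbar$. Roots and poles are always taken in $\gm$. A tilde denotes reduction modulo $\pi$, and $\wi(h)=\ord_x\red h$.

By Weierstrass preparation, a nonzero $h\in\series{\Ocal_K}{x}$ is the product of a power of $\pi$, a distinguished polynomial and a unit. In particular it has finitely many roots. For $\lambda\in\gm$, the Taylor expansion $h\mapsto h(\lambda+t)$ embeds $\series{\Ocal_K}{x}$ in $\series{\Kbar}{t}$. We shall use the following fact.

\begin{itemize}
\item[(W)] \emph{If $h_1,h_2\in\series{\Ocal_K}{x}$, $\red{h_2}\ne0$, and $h_1/h_2$ has no pole, then $h_1/h_2\in\series{\Ocal_K}{x}$.}
\end{itemize}

Indeed, Weierstrass division of $h_1$ by $h_2$ leaves a polynomial remainder of degree less than $\wi(h_2)$. It has at least $\wi(h_2)$ roots counted with multiplicity, so it is zero.

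\subsection{Divided differences}

The next lemma is the classical fact that divided differences become Taylor coefficients when the nodes come together.

\begin{lemma}\label{lem:dd}
Let $E$ be a field and let $\Phi\in\series{E}{t,Y,Z}$. Let $(y_i)_{i\in I}$ and $(z_j)_{j\in J}$ be nonempty finite families in $t\series{E}{t}$, each consisting of distinct elements. Then
\[
\sum_{i\in I}\sum_{j\in J}
\frac{\Phi(t,y_i,z_j)}{\prod_{i'\in I\setminus\{i\}}(y_i-y_{i'})\prod_{j'\in J\setminus\{j\}}(z_j-z_{j'})}
\]
lies in $\series{E}{t}$. Its constant term is the coefficient of $Y^{|I|-1}Z^{|J|-1}$ in $\Phi(0,Y,Z)$.
\end{lemma}

\begin{proof}
Put $m=|I|-1$ and $D_i=\prod_{i'\ne i}(y_i-y_{i'})$. Expand the partial fraction identity $\prod_i(W-y_i)^{-1}=\sum_iD_i^{-1}(W-y_i)^{-1}$ in powers of $1/W$. It shows that $\sum_iy_i^a/D_i$ is $0$ for $0\le a<m$, is $1$ for $a=m$, and lies in $t^{a-m}\series{E}{t}$ for $a>m$. The same applies to the $z_j$. Now write $\Phi=\sum_{a,b}\Phi_{ab}(t)Y^aZ^b$ and sum term by term in the $t$-adic topology.
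\end{proof}

\section{Extensions of characteristic 0}\label{sec:char0}

We keep the notation of \S\ref{subsec:ram}. The two theorems of this section together give Theorem~A.

\subsection{Necessity}

The following is a condensed form of the argument of \cite[Theorem~2.2]{HL}.

\begin{theorem}
If $K$ has characteristic $0$, then \eqref{eq:ratio} holds for some $\kappa$.
\end{theorem}

\begin{proof}
Let $t\ge e+1$. Since $G(t)\simeq\ZZ_p^d$, equation~\eqref{eq:zero} gives $(G:G(t+e))=p^d(G:G(t))$. Integrating, we get $\psi(t+e)=p^d\psi(t)+c$ with $c$ independent of $t\ge e+1$. As $G$ has no torsion, \eqref{eq:zero} also shows that $\tau\in G(t)$ if and only if $\tau^p\in G(t+e)$.

Now $\phi(i(\tau))$ is the largest $t$ with $\tau\in G(t)$. So for $1\ne\tau\in G(e+1)$ we have $\phi(i(\tau^p))=\phi(i(\tau))+e$. Applying $\psi$ gives
\[
i(\tau)<i(\tau^p)=p^d\,i(\tau)+c.
\]
Define $\kappa$ by $p^\kappa=(G:G(e+1))$. Then $i_n(\sigma)<i_{n+1}(\sigma)=p^di_n(\sigma)+c$ for $\sigma\ne1$ and $n\ge\kappa$. Subtracting consecutive equations gives~\eqref{eq:ratio}.
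\end{proof}

\subsection{Sufficiency}

We show that \eqref{eq:ratio} is incompatible with~\eqref{eq:p}. Li~\cite{Li15} used the same obstruction for $d\le2$, through an analysis of cases.

\begin{theorem}
If \eqref{eq:ratio} holds for some $\kappa$, then $K$ has characteristic $0$.
\end{theorem}

\begin{proof}
The subgroup $G^{p^{\kappa+2}}$ is open, so by compactness it contains $G[B]$ for some $B>0$. If $\sigma\notin G^p$, it follows that $i_{\kappa+1}(\sigma)<B$. Then \eqref{eq:ratio} gives, for all $n\ge0$,
\[
i_n(\sigma)\le i_{\kappa+n}(\sigma)
=i_\kappa(\sigma)+\frac{p^{dn}-1}{p^d-1}\bigl(i_{\kappa+1}(\sigma)-i_\kappa(\sigma)\bigr)<Bp^{dn}.
\]
An element outside $G^{p^{n+1}}$ has the form $\sigma^{p^j}$ with $\sigma\notin G^p$ and $j\le n$. Hence $G[Bp^{dn}]$ is contained in $G^{p^{n+1}}$, which has index $p^{d(n+1)}$. So $\phi$ increases by at most $B$ between $Bp^{dn}$ and $Bp^{d(n+1)}$. Since $\phi(B)\le B$, we obtain $\phi(Bp^{dn})\le(n+1)B$. For $n$ so large that $p^n\ge(n+1)B$, this yields
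\[
G(p^n)\subseteq G[Bp^{dn}]\subseteq G^{p^{n+1}}\subsetneq G^{p^n}.
\]
By~\eqref{eq:p}, the characteristic of $K$ is not $p$.
\end{proof}

\section{Commuting power series}\label{sec:commuting}

In this section $K$ is a finite extension of $\QQ_p$ with residue field $\FF_q$. We fix $g\in x\series{\Ocal_K}{x}$ with $0<v_K(g'(0))<\infty$ and $\red g\ne0$, and use the following notation.

\begin{center}
\begin{tabular}{ll}
$\beta$ & the linear coefficient $g'(0)$;\\
$\Lambda$ & the set of all roots of all iterates $g^{\circ n}$;\\
$\Stab(g)$ & the group of invertible $u\in x\series{\Ocal_K}{x}$ with $u\circ g=g\circ u$.
\end{tabular}
\end{center}

We need Lubin's logarithm \cite[\S1]{Lub} only as a formal series. Since $\beta^n\ne\beta$ for $n\ge2$, comparing coefficients shows that $\ell\circ g=\beta\ell$ has exactly one solution $\ell\in x+x^2\series{K}{x}$. Write $\ell^{-1}$ for its inverse under composition, and put
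\[
F(Y,Z)=\ell^{-1}\bigl(\ell(Y)+\ell(Z)\bigr),\qquad [a](x)=\ell^{-1}\bigl(a\,\ell(x)\bigr)\quad(a\in K).
\]
Then $F$ is a formal group law over $K$, each $[a]$ is an endomorphism of it, and $g=[\beta]$. The coefficients of $[a]$ are polynomials in $a$. If $u\in\Stab(g)$, then $(\ell\circ u)/u'(0)$ solves the equation defining $\ell$, so $u=[u'(0)]$.

The substance of Theorem~B lies in the following statement.

\begin{theorem}\label{thm:integral}
Suppose that the iterates of $g$ have only simple roots. Suppose also that, for some $r\ge2$, we have $[a]\in\Stab(g)$ for all $a\in1+p^r\ZZ_p$. Then $F\in\series{\Ocal_K}{Y,Z}$.
\end{theorem}

We prove one lemma in \S\ref{subsec:reduction}, then Theorem~\ref{thm:integral} in \S\ref{subsec:integrality}, and we deduce Theorem~B in \S\ref{subsec:proofB}.

\subsection{Fixed points and reduction}\label{subsec:reduction}

The lemma is due to Lubin \cite[Proposition~3.2 and Corollary~4.3.1]{Lub}. We include a proof.

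\begin{lemma}\label{lem:fixed}
Suppose that the iterates of $g$ have only simple roots, and let $u\in\Stab(g)$ have infinite order. Then $u(x)-x$ has all its roots in $\Lambda$ and has nonzero reduction.
\end{lemma}

\begin{proof}
For $k\ge1$, the fixed points of $u^{\circ k}$ form a finite set, which $g$ maps into itself. Since $|g(z)|<|z|$ for $0\ne z\in\gm$, the $g$-orbit of each of these points reaches $0$. So every periodic point of $u$ lies in $\Lambda$. This proves the first assertion.

By the chain rule, $(g'\circ u)\,u'=(u'\circ g)\,g'$, and $u'$ is a unit. Thus $u$ permutes the finitely many roots of $g'$. Such a root would therefore lie in $\Lambda$, and it would be a multiple root of an iterate of $g$. So $g'$ has no root. Hence $g'$ is $\beta$ times a unit, and $g'\equiv0\pmod\pi$.

Suppose that $u=x+\pi^kw$ with $k\ge1$ and $\red w\ne0$. Taylor's formula gives
\[
g+\pi^k\,(w\circ g)=u\circ g=g(x+\pi^kw)\equiv g\pmod{\pi^{k+1}}.
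\]
Then $\red w\circ\red g=0$, which is impossible because $\red w$ and $\red g$ are nonzero.
\end{proof}

\subsection{Integrality of the group law}\label{subsec:integrality}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Put $u_i=[1+p^ri]\in\Stab(g)$ for integers $i\ge0$, and let
\[
T(X,Y,Z)=\ell^{-1}\bigl(\ell(Y)+\ell(Z)-\ell(X)\bigr)\in\series{K}{X,Y,Z}.
\]
Then $T(0,Y,Z)=F(Y,Z)$ and
\begin{equation}\label{eq:T}
T\bigl(x,u_i(x),u_j(x)\bigr)=u_{i+j}(x).
\end{equation}
Fix $m,n\ge0$. In the fraction field of $\series{\Ocal_K}{x}$, consider
\begin{equation}\label{eq:C}
C(x)=\sum_{i=0}^m\sum_{j=0}^n
\frac{u_{i+j}}{\prod_{i'\ne i}(u_i-u_{i'})\prod_{j'\ne j}(u_j-u_{j'})}.
\end{equation}
Here and below, $i'$ ranges over $\{0,\dots,m\}$ and $j'$ over $\{0,\dots,n\}$. By \eqref{eq:T} and Lemma~\ref{lem:dd}, $C(0)$ is the coefficient of $Y^mZ^n$ in $F$. It is therefore enough to show that $C\in\series{\Ocal_K}{x}$.

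For $i\ne i'$ we have $u_i-u_{i'}=(u-x)\circ u_{i'}$, where $u=u_i\circ u_{i'}^{-1}$ has infinite order. By Lemma~\ref{lem:fixed}, and since $\Stab(g)$ preserves $\Lambda$, the denominators in~\eqref{eq:C} have nonzero reduction and vanish only on $\Lambda$. By~(W), it remains to show that $C$ has no pole at a given point $\lambda\in\Lambda$.

Let $h$ be an iterate of $g$ with $h(\lambda)=0$. The group $1+p^r\ZZ_p\simeq\ZZ_p$ acts on the finite set of roots of $h$. The stabilizer of $\lambda$ has finite index, so it is $1+p^{r+k}\ZZ_p$ for some $k\ge0$. Thus, for integers $a,b\ge0$,
\begin{equation}\label{eq:classes}
u_a(\lambda)=u_b(\lambda)\iff a\equiv b\pmod{p^k}.
\end{equation}
Split $\{0,\dots,m\}$ and $\{0,\dots,n\}$ into congruence classes modulo $p^k$. Let $I$ be a class in the first set and $J$ a class in the second. We show that the terms of~\eqref{eq:C} with $(i,j)\in I\times J$ have a sum that is regular at $\lambda$.

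By~\eqref{eq:classes}, the three roots $\mu=u_i(\lambda)$, $\nu=u_j(\lambda)$ and $\xi=u_{i+j}(\lambda)$ of $h$ do not depend on $(i,j)\in I\times J$. Set $x=\lambda+t$ and work in $\series{\Kbar}{t}$. Write $u_i=\mu+y_i$ and $u_j=\nu+z_j$ with $y_i,z_j\in t\series{\Kbar}{t}$. The series $h(\lambda+t)$ has no constant term, so we may substitute it for $x$ in the formal identity~\eqref{eq:T}. Since $h$ commutes with every $u_a$, the result is
\[
h(u_{i+j})=T\bigl(h(\lambda+t),\,h(\mu+y_i),\,h(\nu+z_j)\bigr).
\]
As $\xi$ is a simple root of $h$, there is $\eta\in\series{\Kbar}{S}$ with $\eta(h(\xi+S))=\xi+S$. Hence $u_{i+j}=\Psi(t,y_i,z_j)$ for all $(i,j)\in I\times J$, where
\[
\Psi(t,Y,Z)=\eta\Bigl(T\bigl(h(\lambda+t),\,h(\mu+Y),\,h(\nu+Z)\bigr)\Bigr)\in\series{\Kbar}{t,Y,Z}.
\]
The part of~\eqref{eq:C} indexed by $I\times J$ is therefore the sum in Lemma~\ref{lem:dd} for
\[
\Phi=\frac{\Psi(t,Y,Z)}{\prod_{i'\notin I}\bigl(\mu+Y-u_{i'}(\lambda+t)\bigr)\prod_{j'\notin J}\bigl(\nu+Z-u_{j'}(\lambda+t)\bigr)}.
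\]
By~\eqref{eq:classes}, each factor of this denominator has nonzero constant term. So $\Phi\in\series{\Kbar}{t,Y,Z}$, and Lemma~\ref{lem:dd} shows that the sum lies in $\series{\Kbar}{t}$. Adding over all $I$ and $J$, we see that $C$ has no pole at $\lambda$.
\end{proof}

\subsection{The proof of Theorem B}\label{subsec:proofB}

The remaining steps are standard. First, condition~(1) implies condition~(2). Indeed, write $g=xQ(x)$, so that $g^{\circ n}=x\prod_{k=0}^{n-1}Q(g^{\circ k})$. If $s=1$, the constant term $\beta$ of $Q(g^{\circ k})$ is a uniformizer. So $Q(g^{\circ k})$ is a unit times an Eisenstein polynomial of degree $(q-1)q^k$. These polynomials are irreducible, have distinct degrees and do not vanish at $0$. Hence $g^{\circ n}$ has simple roots.

In both cases, Theorem~\ref{thm:integral} now shows that $F$ is a formal group law over $\Ocal_K$. The series $[a]$ is integral for every $a\in\Ocal_K$: for units this is the hypothesis, and for nonunits we have $[a]=F(x,[a-1](x))$. Weierstrass degrees multiply under composition, so $\wi([\pi])^s=\wi(g)=q^s$. Thus $\wi([\pi])=q$.

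It remains to find a uniformizer $\varpi$ with $[\varpi]\equiv x^q\pmod\pi$. This is classical for such formal groups (compare~\cite{lubin64}), and here is a direct argument. For $a\in\Ocal_K$, let $\theta_a$ be the difference of $x^q$ and $\red{[a]}$ in the ring of endomorphisms of $\red F$ over $\FF_q$. It commutes with $\red{[b]}$ for every $b\in\Ocal_K$.

Suppose that $\theta_a\ne0$, with lowest term $cx^N$. Since $\theta_a$ is an endomorphism, $(Y+Z)^N=Y^N+Z^N$ over $\FF_q$, so $N$ is a power of $p$. Since it commutes with the $\red{[b]}$, we have $z^N=z$ for all $z\in\FF_q$, so $N=q^k$ for some $k$. For a suitable unit $\varepsilon$, the lowest term of $\red{[\varepsilon\pi^k]}$ is also $cx^{q^k}$. Then $\ord_x\theta_{a+\varepsilon\pi^k}>q^k$.

Start from $a=0$, where $k=1$, and repeat this step. The exponents $k$ strictly increase, so the values of $a$ stop at, or converge to, a uniformizer $\varpi$. The coefficients of $[a]$ are continuous in $a$, so $\theta_\varpi=0$. Thus $F$ has an endomorphism $[\varpi]$ with linear coefficient $\varpi$ and reduction $x^q$. That is, $F$ is a Lubin-Tate formal group~\cite{LT}, and $g=[\beta]$ is one of its endomorphisms. \qed

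\subsection{Concluding remarks}\label{subsec:final}

\begin{remark}
The units $a$ with $[a]\in\Stab(g)$ form a closed subgroup of $\Ocal_K^\ast$. So the second hypothesis of Theorem~\ref{thm:integral} holds as soon as some $u\in\Stab(g)$ of infinite order has $u'(0)\in\ZZ_p^\ast$. Theorem~\ref{thm:integral} therefore also gives \cite[Theorem~A]{Ber19} with no bound on the ramification index, and the main theorem of~\cite{Deb} for every finite height.
\end{remark}

\begin{remark}
At the end of~\cite{HL}, Hsia and Li conjecture that their two side conditions can be dropped. Their paper restricts attention to series whose iterates have simple roots, and for these Theorem~B proves the conjecture. Some such restriction is needed, as Lubin's construction of condensations \cite[p.~344]{Lub} shows. Let $p$ be odd, let $K=\QQ_p$, and put
\[
g(x)=x\bigl(p+x^{(p^2-1)/2}\bigr)^2,\qquad g_0(x)=px+x^{p^2}.
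\]
Then $s=2$, $\wi(g)=p^2$ and $g(x^2)=g_0(x)^2$.

For $a\in\ZZ_p^\ast$, let $w_a\in ax+x^2\series{\QQ_p}{x}$ be the unique series commuting with $g_0$. It is odd because $g_0$ is odd. It is integral because $g_0$ is a Lubin-Tate series for the unramified quadratic extension of $\QQ_p$. So $u(x^2)=w_a(x)^2$ defines an element $u\in\Stab(g)$ with $u'(0)=a^2$. Also $\zeta x\in\Stab(g)$ whenever $\zeta^{p-1}=1$. Hence every unit of $\ZZ_p$ is the linear coefficient of an element of $\Stab(g)$. But $g$ has double roots, whereas a nonzero endomorphism of a formal group over $\ZZ_p$ has only simple roots.
\end{remark}

\end{document}
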